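\documentclass{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\mathrm e_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}

\title[Arbitrary sets and arbitrarily short intervals]
{Congruences Involving Arbitrary Sets\\
and Arbitrarily Short Intervals Modulo a Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the congruence
\[
\sum_{i=1}^r m_ix_i^{-s}\equiv\lambda\pmod p,
\]
with the \(m_i\) in arbitrary subsets of \(\F_p^\ast\) and the \(x_i\)
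in intervals of arbitrary position, all of size \(N\). The known
asymptotic formulas need \(N>p^{1/3}\), however large the fixed number
\(r\) is. We treat the whole range \(N\geq p^{\varepsilon}\), with \(r\)
depending only on \(s\) and \(\varepsilon\). The number of solutions
never exceeds its expected value by more than a factor
\(p^\varepsilon\), and the asymptotic formula holds, uniformly in
\(\lambda\), for all but at most \(p^\varepsilon\) dilates of any one of
the sets. If that one set is an interval, there are no exceptions. The
main input is an essentially sharp high-moment estimate for the
associated double exponential sums. When all the sets are intervals,
the explicit range \(N>p^{2\sqrt{s/(r-2)}+\varepsilon}\) is admissible.
\end{abstract}

\maketitle

\noindent\textit{2020 Mathematics Subject Classification.}
Primary 11T23; Secondary 11B30, 11D79, 11L07.

\smallskip
\noindent\textit{Keywords.}
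Finite fields, exponential sums, short intervals, arbitrary sets,
approximate groups, determinant method.

\section{Introduction}

Fix an integer \(s\geq1\). For a large prime \(p\) we identify residues
with elements of \(\F_p\) and set \(\ep(z)=\exp(2\pi iz/p)\). An
\emph{interval of length \(H\)} is a set \(L+\{1,\ldots,H\}\) contained
in \(\F_p^\ast\); the shift \(L\) is otherwise unrestricted. Given sets
\(\cM_1,\ldots,\cM_r\subseteq\F_p^\ast\) of cardinality \(M\) and
intervals \(\cX_1,\ldots,\cX_r\) of length \(H\), let \(T_r(\lambda)\)
count the solutions of
\begin{equation}\label{eq:main}
m_1x_1^{-s}+\cdots+m_rx_r^{-s}\equiv\lambda\pmod p,
\qquad m_i\in\cM_i,\quad x_i\in\cX_i.
\end{equation}
The average of \(T_r(\lambda)\) over \(\lambda\) is \((HM)^r/p\). We ask
how small \(H\) and \(M\) can be, with \(r\) bounded, while
\(T_r(\lambda)\) stays close to this average. In the balanced case we
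write \(H=M=N\).

When \(s=1\) and the \(\cM_i\) are intervals, Shparlinski
\cite{ShpRatios} obtained an asymptotic formula for \(r\geq3\) and
\(N>p^{r/(3r-2)+\varepsilon}\), and D\'iaz and Garaev \cite{DG} proved
solvability with eight terms for \(N>p^{1/3+\varepsilon}\). For
arbitrary sets, Garaev and Shparlinski \cite{GS} gave an asymptotic
formula for six terms and \(N>p^{17/35+\varepsilon}\). Garaev, Pardo and
Shparlinski \cite{GPS} proved solvability for three terms and initial
intervals at the exponent \(14/29\). Zhi \cite{Zhi} recently obtained
the five-term asymptotic formula for \(N>p^{14/29+\varepsilon}\), and the
\(r\)-term formula for \(N>p^{\alpha_r+\varepsilon}\), where
\[
\alpha_r=\frac13+\frac4{9\sqrt r}+O(r^{-1}).
\]

None of these balanced thresholds passes \(1/3\). Bourgain
\cite{BourgainMore} and Bourgain and Garaev \cite{BG} showed that sums
of boundedly many reciprocals from an interval of length
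\(H\leq p^{1/2}\) take at least about \(H^2\) values. Estimates of this
strength give cancellation in
\[
S_{\cM,\cX}(a)=\sum_{m\in\cM}\sum_{x\in\cX}\ep(amx^{-s})
\]
only when \(MH^2>p\). For initial intervals of length \(p^\varepsilon\),
solvability is known from the work of Shparlinski \cite{ShpEG} and Croot
\cite{Croot} on a question of Erd\H os and Graham. Their arguments use
denominators with special factorizations. They give no asymptotic
formula and do not apply to shifted intervals; see
\cite[Section~1]{DG}.

Our main estimate holds for sets and intervals whose sizes are
arbitrarily small powers of \(p\).

\begin{theorem}\label{thm:moment}
Fix \(s\geq1\) and \(\varepsilon,\gamma>0\). There is an integer
\(k=k(s,\varepsilon,\gamma)\) such that, for every set
\(\cM\subseteq\F_p^\ast\) of cardinality \(M\geq p^\varepsilon\) and
every interval \(\cX\) of length \(H\geq p^\varepsilon\),
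\[
\sum_{a\in\F_p}|S_{\cM,\cX}(a)|^{2k}\leq p^{\gamma}(HM)^{2k}.
\]
\end{theorem}

The term \(a=0\) alone equals \((HM)^{2k}\), so the bound is sharp
apart from the factor \(p^\gamma\). We know of no earlier estimate of
this strength for \(H=M<p^{1/3}\). It gives a power saving on average
over any set of \(p^\varepsilon\) frequencies.

\begin{corollary}\label{cor:triple}
Fix \(s\geq1\) and \(\varepsilon>0\). There is
\(\delta=\delta(s,\varepsilon)>0\) with the following property. If
\(\cM,\cN\subseteq\F_p^\ast\) are arbitrary, \(\cX\) is an interval, and
\(|\cM|,|\cN|,|\cX|\geq p^\varepsilon\), then for all complex weights
\(|\theta_{m,x}|\leq1\),
\[
\sum_{a\in\cN}\left|\sum_{m\in\cM}\sum_{x\in\cX}
\theta_{m,x}\,\ep(amx^{-s})\right|
\leq p^{-\delta}|\cM||\cN||\cX|.
\]
\end{corollary}

For \(c\in\F_p^\ast\), let \(T_r(\lambda;c)\) be the number of solutions
of \eqref{eq:main} when \(\cM_r\) is replaced by its dilate
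\(c\cdot\cM_r\). Thus \(T_r(\lambda)=T_r(\lambda;1)\).

\begin{theorem}\label{thm:arbitrary}
Fix \(s\geq1\) and \(\varepsilon>0\). There are \(r_0\) and \(\delta>0\),
depending only on \(s\) and \(\varepsilon\), such that the following
holds for \(r\geq r_0\), \(H,M\geq p^\varepsilon\) and arbitrary sets
\(\cM_1,\ldots,\cM_r\).
\begin{enumerate}
\item[(i)] For every \(\lambda\in\F_p\) we have
\(T_r(\lambda)\leq p^{\varepsilon}(HM)^r/p\). In particular,
\eqref{eq:main} is solvable for at least \(p^{1-\varepsilon}\) values of
\(\lambda\).
\item[(ii)] There is a set \(\mathcal E\subseteq\F_p^\ast\) with
\(|\mathcal E|\leq p^\varepsilon\) such that
\[
T_r(\lambda;c)=\frac{(HM)^r}{p}\left(1+O(p^{-\delta})\right)
\]
uniformly for \(\lambda\in\F_p\) and
\(c\in\F_p^\ast\setminus\mathcal E\).
\item[(iii)] If \(\cM_r\) is an interval, then {\rm(ii)} holds with
\(\mathcal E=\varnothing\).
\end{enumerate}
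\end{theorem}

Part (iii) needs a pointwise estimate, which we prove by a separate
method. For an integer \(d\geq2s\) put
\[
\kappa_d=\binom{d+1}{2}+\binom{d-s+1}{2}.
\]

\begin{theorem}\label{thm:pointwise}
Fix \(s\geq1\) and \(d\geq2s\). If \(\cM\) and \(\cX\) are intervals of
lengths \(M\) and \(H\), then for every \(a\in\F_p^\ast\),
\[
\sum_{x\in\cX}\left|\sum_{m\in\cM}\ep(amx^{-s})\right|
\leq
HM\left(\frac1H+\left(\frac{p^s}{M^{d+1}}\right)^{1/\kappa_d}\right)
p^{o(1)}.
\]
\end{theorem}

For large \(d\) this saves a power of \(p\) whenever
\(H,M\geq p^\varepsilon\). It also gives explicit thresholds in the
setting of \cite{ShpRatios,DG}. For \(r\geq3\) define
\[
\vartheta_{r,d}=\frac{\kappa_d+(r-2)s}{2\kappa_d+(r-2)(d+1)},
\qquad
\vartheta_r=\min_{d\geq2s}\vartheta_{r,d}.
\]

\begin{theorem}\label{thm:balanced}
Fix \(r\geq3\), \(s\geq1\) and \(\varepsilon>0\). Suppose that all the
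\(\cM_i\) and \(\cX_i\) are intervals of length
\(N>p^{\vartheta_r+\varepsilon}\). Then, for some
\(\delta=\delta(s,r,\varepsilon)>0\) and uniformly in \(\lambda\),
\[
T_r(\lambda)=\frac{N^{2r}}{p}\left(1+O(p^{-\delta})\right).
\]
More explicitly, \(\vartheta_r\leq2\sqrt{s/(r-2)}\).
\end{theorem}

Some values for \(s=1\) are
\[
\begin{array}{c|ccccc}
r&10&11&26&50&82\\ \hline
d&4&4&6&8&10\\
\vartheta_r&1/3&25/77&1/4&1/5&1/6
\end{array}
\]

Two limitations should be stated. First, we do not prove that
\(\mathcal E\) is empty for completely arbitrary sets. That would imply
a pointwise power saving for \(S_{\cM,\cX}(a)\), which remains open when
\(MH^2<p\). Second, our \(r_0\) is very large, so
Theorem~\ref{thm:arbitrary} does not improve on \cite{Zhi} for small
\(r\).

The idea behind Theorem~\ref{thm:moment} is easiest to see for \(s=1\).
Suppose that an additive approximate group \(G\) contains
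\(x^{-1}\cdot\cM\) for every term \(x\) of a progression
\(w,w+v,\ldots,w+nv\). Consider the polynomials
\[
\sum_{i=1}^n\tau^{i-1}\bigl((w+v\tau)g_i+\tau m_i\bigr),
\qquad g_i\in G,\quad m_i\in\cM.
\]
Their values at \(\tau=0,\ldots,n\) show that there are at most about
\(|G|^{n+1}\) of them. Their leading coefficients show that there are at
least \(|v\cdot G+\cM|^n\). Hence \(G\) nearly contains
\(v^{-1}\cdot\cM\) as well. The position \(w\) has disappeared, and we
may take \(v\) to be a product of small primes, for which strong
equidistribution is known. In the actual proof \(G\) captures only a
sparse part of the interval, which need not contain any progression. We
therefore replace the progression by a Hilbert cube.

Several ingredients come from earlier work. The reduction to approximate
groups is the flattening argument of Bourgain and Gamburd \cite{BGam}.
Our treatment of products of primes follows Karatsuba \cite{Kar} and
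Bourgain and Garaev \cite{BG}. The use of the degree filtration on a
cube is reminiscent of Smolensky \cite{Smo}. The proof of
Theorem~\ref{thm:pointwise} is a variant of the determinant method
\cite{BP,HB}, followed by a divisor bound as in Cilleruelo and Garaev
\cite{CG}. Related lattices occur in work on the modular inversion
hidden number problem \cite{XSHWP}.

Section~\ref{sec:auxiliary} contains the preliminary lemmas.
Theorem~\ref{thm:moment} and Corollary~\ref{cor:triple} are proved in
Section~\ref{sec:moment}, and Theorem~\ref{thm:pointwise} in
Section~\ref{sec:pointwise}. Sections~\ref{sec:congruences}
and~\ref{sec:optimization} deduce Theorems~\ref{thm:arbitrary}
and~\ref{thm:balanced}.

Throughout, \(p\) is large in terms of the fixed parameters, and we may
assume that \(\varepsilon,\gamma<1\). Implied constants and \(p^{o(1)}\)
terms depend only on the fixed parameters. We write \(jG\) for the
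\(j\)-fold sumset of \(G\) and \(c\cdot G\) for its dilate. For a
probability measure \(\nu\) on \(\F_p\) we put
\(\|\nu\|_2^2=\sum_y\nu(y)^2\).

\section{Auxiliary estimates}\label{sec:auxiliary}

We begin with two known results. The first is the weighted
Balog--Szemer\'edi--Gowers theorem; see \cite{BGam} and
\cite[Section~1.4]{Tao}.

\begin{lemma}\label{lem:bsg}
There is an absolute constant \(C\) with the following property. Let
\(K\geq2\), and let \(\nu\) be a symmetric probability measure on
\(\F_p\) with \(\|\nu*\nu\|_2\geq K^{-1}\|\nu\|_2\). Then there are
\(y\in\F_p\) and a symmetric set \(G_0\ni0\) such that \(G_0+G_0\) is
covered by at most \(K^C\) translates of \(G_0\), and
\[
|G_0|\leq K^C\|\nu\|_2^{-2},\qquad \nu(y+G_0)\geq K^{-C}.
\]
\end{lemma}

The second is Bourgain's multilinear estimate \cite{BourgainMulti}, in
the form given in \cite[Lemma~1]{BG}.

\begin{lemma}\label{lem:bourgain}
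Fix an integer \(u\geq2\) and \(0<\delta_0<1/4\). Let
\(\nu_1,\ldots,\nu_u\) be probability measures on \(\F_p\) with
\(\|\nu_i\|_2<p^{-\delta_0}\) and
\(\prod_i\|\nu_i\|_2<p^{-1/2-\delta_0}\). Then, for some
\(\delta'=\delta'(u,\delta_0)>0\),
\[
\left|\sum_{y_1,\ldots,y_u\in\F_p}
\nu_1(y_1)\cdots\nu_u(y_u)\,\ep(y_1\cdots y_u)\right|<p^{-\delta'}.
\]
\end{lemma}

\begin{lemma}\label{lem:smooth}
Fix \(s\geq1\) and \(\varepsilon>0\). There are
\(\delta=\delta(s,\varepsilon)>0\) and a probability measure \(\rho\) on
the integers in \([1,p^{\varepsilon/2}]\) such that
\[
\left|\E_{\xi\sim\rho}\,\ep(z\xi^{-s})\right|\leq p^{-\delta}
\qquad(z\in\F_p^\ast).
\]
\end{lemma}

\begin{proof}
Put \(j=\lceil3/\varepsilon\rceil\), \(u=6s\) and \(Q=p^{1/(4sj)}\). Let
\(\mathcal Q\) be the set of primes in \((Q/2,Q]\), and let \(\rho\) be
the law of a product of \(u\) independent uniform elements of
\(\mathcal Q\). Such a product is at most \(Q^u\leq p^{\varepsilon/2}\).

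Let \(Y=\ell_1^{-s}+\cdots+\ell_j^{-s}\in\F_p\), where the \(\ell_i\)
are independent and uniform in \(\mathcal Q\). If two sums of this form
agree modulo \(p\), then clearing denominators gives a multiple of \(p\)
of absolute value at most \(2jQ^{2js}<p\). So the sums agree in
\(\mathbb Q\). As the primes exceed \(j\), the two multisets of primes
coincide. Hence \(Y\) takes each value with probability at most
\(j!\,|\mathcal Q|^{-j}\leq p^{-1/(5s)}\). If \(Y'\) is an independent
copy of \(Y\), the law \(\nu\) of \(Y-Y'\) therefore satisfies
\(\|\nu\|_2\leq p^{-1/(10s)}\).

For \(\ell\) uniform in \(\mathcal Q\) and any independent random
variable \(W\) in \(\F_p\), H\"older's inequality gives
\[
\left|\E\,\ep(\ell^{-s}W)\right|^{2j}
\leq\E_W\left|\E_\ell\,\ep(\ell^{-s}W)\right|^{2j}
=\E\,\ep\bigl((Y-Y')W\bigr).
\]
Applying this to each of the \(u\) prime factors in turn, we obtain
\[
\left|\E_{\xi\sim\rho}\,\ep(z\xi^{-s})\right|^{(2j)^u}
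\leq\E\,\ep(zZ_1\cdots Z_u),
\]
where the \(Z_i\) are independent with law \(\nu\). We absorb \(z\) into
\(Z_1\). Since \(\|\nu\|_2^u\leq p^{-3/5}\), Lemma~\ref{lem:bourgain}
applies with \(\delta_0=1/(20s)\).
\end{proof}

\begin{lemma}\label{lem:dilates}
Let \(\rho\) be as in Lemma~\ref{lem:smooth}. There is an integer
\(t=t(s,\varepsilon)\) with the following property. Let
\(|\cM|=M\geq p^\varepsilon\) and \(\beta>0\). Let \(\Xi\) be a subset
of the support of \(\rho\) with \(\rho(\Xi)\geq\beta\), and for each
\(\xi\in\Xi\) let \(\cN_\xi\subseteq\cM\) satisfy
\(|\cN_\xi|\geq\beta M\). Then there are \(\xi_1,\ldots,\xi_t\in\Xi\)
with
\[
\left|\xi_1^{-s}\cdot\cN_{\xi_1}+\cdots+\xi_t^{-s}\cdot\cN_{\xi_t}\right|
\geq\tfrac12\beta^{3t}p.
\]
\end{lemma}

\begin{proof}
We may assume that \(\delta\leq\varepsilon\) in Lemma~\ref{lem:smooth}.
Put \(t=\lceil2/\delta\rceil\) and
\(\sigma(z)=M^{-1}\sum_{m\in\cM}\ep(zm)\). Expanding the square gives,
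for \(z\neq0\),
\[
\E_{\xi\sim\rho}|\sigma(z\xi^{-s})|^2\leq M^{-1}+p^{-\delta}
\leq2p^{-\delta}.
\]
Let \(J=J(\xi_1,\ldots,\xi_t)\) count the solutions of
\(\sum_i\xi_i^{-s}(m_i-m_i')=0\) with \(m_i,m_i'\in\cM\). If the
\(\xi_i\) are independent with law \(\rho\), then by orthogonality
\[
\E J=\frac{M^{2t}}p\sum_{z\in\F_p}
\left(\E_{\xi\sim\rho}|\sigma(z\xi^{-s})|^2\right)^t
\leq\frac{2M^{2t}}p.
\]
So some tuple in \(\Xi^t\) has \(J\leq2\beta^{-t}M^{2t}/p\). By the
Cauchy--Schwarz inequality, the corresponding sumset has at least
\((\beta M)^{2t}/J\) elements.
\end{proof}

For \(n\geq1\) let
\[
\cA=\F_p[\tau_1,\ldots,\tau_n]/(\tau_1^2,\ldots,\tau_n^2),
\qquad D=2^n.
\]
This graded algebra has a basis consisting of the \(D\) squarefree
monomials. The next lemma is a classical fact about the Boolean lattice.

\begin{lemma}\label{lem:kernel}
Let \(p\) be large in terms of \(n\), let
\(h_1,\ldots,h_n\in\F_p^\ast\), and put
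\(E=h_1\tau_1+\cdots+h_n\tau_n\). Then multiplication by \(E^s\) on
\(\cA\) has kernel of dimension at most \(sD/\sqrt n\).
\end{lemma}

\begin{proof}
It suffices to treat \(s=1\), and after rescaling the \(\tau_i\) we may
take all \(h_i=1\). The map is then given by an integer matrix
independent of \(p\), so we may compute its rank over \(\mathbb R\). Let
\(U_j\) be its block from degree \(j\) to degree \(j+1\). Counting
subsets gives
\[
U_j^{\mathsf T}U_j-U_{j-1}U_{j-1}^{\mathsf T}=(n-2j)\,\mathrm{Id},
\]
so \(U_j\) is injective for \(j<n/2\). Taking complements identifies
\(U_j^{\mathsf T}\) with \(U_{n-j-1}\), so \(U_j\) is surjective for
\(j\geq n/2\). The kernel therefore has dimension
\[
\sum_{j\geq n/2}\left(\binom nj-\binom n{j+1}\right)
=\binom n{\lceil n/2\rceil}\leq\frac D{\sqrt n}.\qedhere
\]
\end{proof}

The last lemma is used only for Theorem~\ref{thm:balanced}.

\begin{lemma}\label{lem:second}
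If \(\cM\) and \(\cX\) are intervals of length \(N\), and
\(N_0=\min\{N,p^{1/2}\}\), then
\[
\sum_{a\in\F_p}|S_{\cM,\cX}(a)|^2\leq pN^4N_0^{-2}p^{o(1)}.
\]
\end{lemma}

\begin{proof}
Ayyad, Cochrane and Zheng \cite{ACZ} proved that every interval
\(\mathcal I\) of length at most \(p^{1/2}\) satisfies
\[
\frac1{p-1}\sum_\chi\left|\sum_{x\in\mathcal I}\chi(x)\right|^4
\ll|\mathcal I|^2(\log p)^2,
\]
where \(\chi\) runs over all multiplicative characters. The map
\(\chi\mapsto\chi^s\) is at most \(s\)-to-one. Hence, by orthogonality
and the Cauchy--Schwarz inequality, intervals \(\mathcal I,\mathcal J\)
of length at most \(N_0\) satisfy
\[
\sum_{a\in\F_p}|S_{\mathcal I,\mathcal J}(a)|^2
=\frac p{p-1}\sum_\chi\left|\sum_{m\in\mathcal I}\chi(m)\right|^2
\left|\sum_{x\in\mathcal J}\chi^s(x)\right|^2
\leq pN_0^2p^{o(1)}.
\]
Now split \(\cM\times\cX\) into \(O(N^2/N_0^2)\) such products and use
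the triangle inequality in \(\ell^2\).
\end{proof}

\section{A high-moment estimate}\label{sec:moment}

For \(B\subseteq\F_p\), let \(B[\tau]\) be the set of multilinear
polynomials in \(\tau_1,\ldots,\tau_n\) all of whose \(D\) coefficients
lie in \(B\). Thus \(|B[\tau]|=|B|^D\) and
\(B[\tau]+B'[\tau]=(B+B')[\tau]\). The following lemma transfers
information from the vertices of a cube to its dilation factor \(\xi\).
The base point \(w\) does not occur in the conclusion.

\begin{lemma}\label{lem:transfer}
Let \(G\subseteq\F_p\) contain \(0\), and let \(\cN\subseteq\F_p\) be
nonempty. Let \(w\in\F_p\) and \(\xi,h_1,\ldots,h_n\in\F_p^\ast\).
Suppose that for every \(\omega\in\{0,1\}^n\) the element
\[
x_\omega=w+\xi(\omega_1h_1+\cdots+\omega_nh_n)
\]
is nonzero and satisfies \(x_\omega^{-s}\cdot\cN\subseteq G\). Then, with
\(E=h_1\tau_1+\cdots+h_n\tau_n\), we have in \(\cA\)
\[
\left|E^sG[\tau]+\xi^{-s}\cdot\cN[\tau]\right|\leq|(2D)G|^D.
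\]
\end{lemma}

\begin{proof}
Let \(\mathcal B=\F_p[\tau_1,\ldots,\tau_n]/(\tau_i^2-\tau_i)_{i\leq n}\)
be the algebra of functions \(\{0,1\}^n\to\F_p\). Each of its elements
is represented by a unique multilinear polynomial. Put
\(X=w+\xi E\in\mathcal B\), so that \(X(\omega)=x_\omega\), and consider
\[
\mathcal C=\{X^sg+m:\ g\in G[\tau],\ m\in\cN[\tau]\}\subseteq\mathcal B.
\]
The value of \(X^sg+m\) at \(\omega\) is
\(x_\omega^s\bigl(g(\omega)+x_\omega^{-s}m(\omega)\bigr)\). Each of
\(g(\omega)\) and \(x_\omega^{-s}m(\omega)\) is a sum of at most \(D\)
elements of \(G\). So there are at most \(|(2D)G|\) possible values at
each vertex, and
\begin{equation}\label{eq:values}
|\mathcal C|\leq|(2D)G|^D.
\end{equation}

We now count leading terms. Let \(G[\tau]_j\) and \(\cN[\tau]_j\) be the
sets of degree-\(j\) components of elements of \(G[\tau]\) and
\(\cN[\tau]\), with \(G[\tau]_j=\{0\}\) for \(j<0\). In \(\cA\), define
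\[
\mathcal L_j=\xi^sE^sG[\tau]_{j-s}+\cN[\tau]_j\qquad(0\leq j\leq n).
\]
Since \(\cA\) is graded,
\begin{equation}\label{eq:graded}
\prod_{j=0}^n|\mathcal L_j|
=\left|\xi^sE^sG[\tau]+\cN[\tau]\right|
=\left|E^sG[\tau]+\xi^{-s}\cdot\cN[\tau]\right|.
\end{equation}
For each \(j\) and each \(y\in\mathcal L_j\), fix a representation
\(y=\xi^sE^sg+m\) with \(g\in G[\tau]_{j-s}\) and \(m\in\cN[\tau]_j\),
and put
\[
\Phi_j(y)=X^sg+m\in\mathcal B.
\]
Replacing \(\tau_i^2\) by \(\tau_i\) lowers the degree. Hence
\(\Phi_j(y)\) has degree at most \(j\), and its component of degree
\(j\) is \(y\).

The map \((y_0,\ldots,y_n)\mapsto\sum_j\Phi_j(y_j)\) sends
\(\prod_j\mathcal L_j\) into \(\mathcal C\), because \(0\in G\). It is
injective. Indeed, if \(j\) is the largest index at which two tuples
differ, then the difference of their images has degree-\(j\) component
\(y_j-y_j'\neq0\). The lemma now follows from \eqref{eq:values} and
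\eqref{eq:graded}.
\end{proof}

We use this to show that the fractions \(mx^{-s}\) cannot concentrate in
a small approximate group.

\begin{proposition}\label{prop:escape}
Fix \(s\geq1\) and \(\varepsilon,\gamma>0\). There is
\(\eta=\eta(s,\varepsilon,\gamma)>0\) with the following property. Let
\(\cM\) and \(\cX\) be as in Theorem~\ref{thm:moment}, and let
\(G\subseteq\F_p\) be a symmetric set containing \(0\) such that
\begin{equation}\label{eq:approx}
|G|\leq p^{1-\gamma},\qquad |jG|\leq p^{j\eta}|G|\quad(j\geq1).
\end{equation}
Then \(mx^{-s}\in G\) for fewer than \(p^{-\eta}HM\) pairs
\((m,x)\in\cM\times\cX\).
\end{proposition}

\begin{proof}
Take \(\rho\) and \(t\) from Lemmas~\ref{lem:smooth}
and~\ref{lem:dilates}; they depend on \(s\) and \(\varepsilon\) but not
on \(\gamma\). Choose \(n\) with \(ts/\sqrt n\leq\gamma/2\), and put
\[
D=2^n,\qquad
\eta=\min\left\{\frac\gamma{20tD},\frac\varepsilon{4D}\right\},\qquad
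\beta=\frac14\left(\frac{p^{-\eta}}2\right)^D,\qquad
B=\left\lceil\frac n{2\beta}\right\rceil.
\]
Then \(B\ll p^{\varepsilon/4}\), so \(n\xi B\leq H\) for every \(\xi\) in
the support of \(\rho\). Suppose that the conclusion fails.

We first find many cubes of one common shape. Write
\(\cX=L+\{1,\ldots,H\}\). For \(m\in\cM\) and \(j\in\mathbb Z\), let
\(F(m,j)=1\) if \(1\leq j\leq H\) and \(m(L+j)^{-s}\in G\), and let
\(F(m,j)=0\) otherwise. Let \(m\in\cM\), \(v\in\{-H+1,\ldots,H\}\) and
\(b_i^0,b_i^1\in\{1,\ldots,B\}\), for \(1\leq i\leq n\), be independent
and uniform. For each \(\xi\) in the support of \(\rho\),
\[
\E\,F\bigl(m,v+\xi(b_1^0+\cdots+b_n^0)\bigr)\geq p^{-\eta}/2.
\]
Applying the Cauchy--Schwarz inequality once in each of the \(n\)
variables \(b_i\), we get
\[
\E\prod_{\omega\in\{0,1\}^n}
F\bigl(m,v+\xi(b_1^{\omega_1}+\cdots+b_n^{\omega_n})\bigr)
\geq(p^{-\eta}/2)^D=4\beta.
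\]
The event that \(b_i^0=b_i^1\) for some \(i\) has probability at most
\(n/B\leq2\beta\). After averaging over \(\xi\sim\rho\), we can
therefore fix the \(b_i^0,b_i^1\) so that all \(h_i=b_i^1-b_i^0\) are
nonzero, and the average of the product over \(\xi\), \(v\) and \(m\) is
at least \(2\beta\). Since \(|h_i|<B\), the \(h_i\) are nonzero modulo
\(p\).

For each \(\xi\), choose \(v\) to maximize the average over \(m\), and
let \(\cN_\xi\) be the set of \(m\in\cM\) for which the product equals
\(1\). Then \(\E_{\xi\sim\rho}|\cN_\xi|\geq2\beta M\). Hence the set
\(\Xi\) of those \(\xi\) in the support of \(\rho\) with
\(|\cN_\xi|\geq\beta M\) satisfies \(\rho(\Xi)\geq\beta\). For each
\(\xi\in\Xi\), Lemma~\ref{lem:transfer} applies with \(\cN=\cN_\xi\) and
\(w=L+v+\xi\sum_ib_i^0\).

Put
\[
\Gamma=E^sG[\tau]\subseteq\cA,\qquad E=h_1\tau_1+\cdots+h_n\tau_n.
\]
The set \(\Gamma\) is symmetric and does not depend on \(\xi\). By
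Lemma~\ref{lem:kernel},
\[
|\Gamma|\geq|G|^Dp^{-sD/\sqrt n}.
\]
Lemma~\ref{lem:transfer} and \eqref{eq:approx} thus give, for every
\(\xi\in\Xi\),
\[
\left|\Gamma+\xi^{-s}\cdot\cN_\xi[\tau]\right|\leq K^D|\Gamma|,
\qquad K=p^{2D\eta+s/\sqrt n}.
\]
We now use Ruzsa's covering argument. Let \(\mathcal Z_\xi\) be a
maximal subset of \(\xi^{-s}\cdot\cN_\xi[\tau]\) for which the translates
\(z+\Gamma\), \(z\in\mathcal Z_\xi\), are disjoint. Then
\[
|\mathcal Z_\xi|\leq K^D,\qquad
\xi^{-s}\cdot\cN_\xi[\tau]\subseteq\mathcal Z_\xi+2\Gamma.
\]

Choose \(\xi_1,\ldots,\xi_t\in\Xi\) by Lemma~\ref{lem:dilates}, and put
\(\Sigma=\sum_{i}\xi_i^{-s}\cdot\cN_{\xi_i}\subseteq\F_p\). Then
\[
\Sigma[\tau]\subseteq
\mathcal Z_{\xi_1}+\cdots+\mathcal Z_{\xi_t}+(2t)\Gamma,
\qquad
|(2t)\Gamma|\leq|(2t)G|^D.
\]
Taking \(D\)-th roots of the cardinalities, we find
\[
\tfrac12\beta^{3t}p\leq|\Sigma|\leq K^t|(2t)G|
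\leq p^{2tD\eta+ts/\sqrt n+2t\eta+1-\gamma}.
\]
Since \(\beta\gg p^{-D\eta}\), it follows that
\[
\gamma\leq7tD\eta+\frac{ts}{\sqrt n}+o(1)\leq\frac{17}{20}\gamma+o(1).
\]
This is impossible for large \(p\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Let \(\mu\) be the law of \(mx^{-s}\) for uniform
\((m,x)\in\cM\times\cX\), and put \(\check\mu(y)=\mu(-y)\). Define
symmetric measures by \(\nu_0=\mu*\check\mu\) and
\(\nu_{j+1}=\nu_j*\nu_j\). By Parseval's identity,
\begin{equation}\label{eq:parseval}
\|\nu_j\|_2^2=\frac1p\sum_{a\in\F_p}
\left|\frac{S_{\cM,\cX}(a)}{HM}\right|^{2^{j+2}},
\end{equation}
and this quantity is nonincreasing in \(j\). Let
\(\eta=\eta(s,\varepsilon,\gamma/2)\) be given by
Proposition~\ref{prop:escape}. With \(C\) as in Lemma~\ref{lem:bsg}, put
\(\theta=C^{-1}\min\{\eta/2,\gamma/4\}\). We claim that
\begin{equation}\label{eq:flatten}
\|\nu_j\|_2^2>p^{-1+\gamma}
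\quad\Longrightarrow\quad
\|\nu_{j+1}\|_2<p^{-\theta}\|\nu_j\|_2.
\end{equation}

Suppose not, and apply Lemma~\ref{lem:bsg} to \(\nu_j\) with
\(K=p^\theta\). The resulting set \(G_0\) satisfies
\(|G_0|\leq p^{1-3\gamma/4}\) and \(|iG_0|\leq p^{i\eta/2}|G_0|\) for all
\(i\geq1\). Some translate of \(G_0\) has \(\nu_j\)-measure at least
\(p^{-\eta}\). As \(\nu_j\) is the convolution of \(\mu\) with a
probability measure, we also have \(\mu(y+G_0)\geq p^{-\eta}\) for some
\(y\). The symmetric set \(G=G_0+\{0,y,-y\}\) then satisfies
\[
|G|\leq p^{1-\gamma/2},\qquad
|iG|\leq3^i|iG_0|\leq p^{i\eta}|G|,\qquad
\mu(G)\geq p^{-\eta}.
\]
This contradicts Proposition~\ref{prop:escape} and proves
\eqref{eq:flatten}.

Put \(J=\lceil1/\theta\rceil\). If \(\|\nu_J\|_2^2>p^{-1+\gamma}\), then
\eqref{eq:flatten} applies for every \(j<J\) and gives
\(\|\nu_J\|_2<p^{-1}\), a contradiction. By \eqref{eq:parseval}, the
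theorem holds with \(k=2^{J+1}\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triple}]
Take \(k\) from Theorem~\ref{thm:moment} with \(\gamma=\varepsilon/2\).
By orthogonality, inserting weights of modulus at most \(1\) does not
increase the \(2k\)-th moment over \(a\in\F_p\). H\"older's inequality
therefore bounds the sum by
\(|\cN|^{1-1/(2k)}p^{\varepsilon/(4k)}|\cM||\cX|\), and we may take
\(\delta=\varepsilon/(4k)\).
\end{proof}

\section{A pointwise estimate for two intervals}\label{sec:pointwise}

Fix \(d\geq2s\) and write \(\kappa=\kappa_d\). Note that
\(\kappa\geq d+1\). For \(z\in\F_p\), let \(\langle z\rangle\) be the
integer of least absolute value that represents \(z\).

\begin{proposition}\label{prop:box}
Let \(a\in\F_p^\ast\) and \(1\leq V\leq p\), and let \(\cX\) be an
interval of length \(H\). Then
\[
\#\left\{x\in\cX:|\langle ax^{-s}\rangle|\leq p/V\right\}
\leq\left(1+H\left(\frac{p^s}{V^{d+1}}\right)^{1/\kappa}\right)p^{o(1)}.
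\]
\end{proposition}

\begin{proof}
Put \(n=2d+2-s\), and define \(B>0\) by
\(B^\kappa=V^{d+1}/(2\,n!\,p^s)\). Divide \(\cX\) into at most \(1+H/B\)
blocks of consecutive elements, each of the form \(\{x_0+h\}\) with
\(0\leq h\leq\min\{B,H-1\}\). Fix one block. Write
\(y_h=\langle a(x_0+h)^{-s}\rangle\), and let \(\mathcal H\) be the set
of \(h\) in the block with \(|y_h|\leq p/V\). It suffices to prove that
\(|\mathcal H|\leq p^{o(1)}\).

Consider the integer matrix with \(n\) columns and rows
\[
(y_h,\ hy_h,\ \ldots,\ h^dy_h,\ 1,\ h,\ \ldots,\ h^{d-s}),
\qquad h\in\mathcal H.
\]
Modulo \(p\), every column has the form \(U(h)(x_0+h)^{-s}\) with
\(U\in\F_p[Z]\) of degree at most \(d\). So the rank modulo \(p\) is at
most \(d+1\), and every \(n\times n\) minor is divisible by
\(p^{n-d-1}=p^{d+1-s}\). On the other hand, such a minor has absolute
value at most
\[
n!\,(p/V)^{d+1}B^{\kappa}=\tfrac12p^{d+1-s}.
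\]
All these minors therefore vanish, and the columns are linearly
dependent over \(\mathbb Q\). By Cramer's rule there are
\(P,Q\in\mathbb Z[Z]\), not both zero and with coefficients of size
\(p^{O(1)}\), such that
\begin{equation}\label{eq:lift}
\deg P\leq d-s,\qquad\deg Q\leq d,\qquad
Q(h)y_h=P(h)\quad(h\in\mathcal H).
\end{equation}
Divide \(P\) and \(Q\) by their greatest common divisor in
\(\mathbb Z[Z]\), and discard its at most \(d\) roots from
\(\mathcal H\). Then \eqref{eq:lift} still holds. The coefficients
remain of size \(p^{O(1)}\), by the standard bound for the height of a
factor of a polynomial.

Suppose first that \(\deg Q\geq1\). The ideal \((P,Q)\) of
\(\mathbb Z[Z]\) contains a nonzero integer \(\Delta\) of size
\(p^{O(1)}\), namely \(P\) if \(P\) is constant, and the resultant
otherwise. By \eqref{eq:lift}, \(Q(h)\) divides \(\Delta\) for every
\(h\in\mathcal H\). Each divisor arises from at most \(d\) values of
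\(h\), so the divisor bound gives \(|\mathcal H|\leq p^{o(1)}\).

Suppose now that \(Q\) is constant. Every \(h\in\mathcal H\) is then a
root modulo \(p\) of
\[
(x_0+Z)^sP(Z)-aQ,
\]
which has degree at most \(d\). If this polynomial were zero in
\(\F_p[Z]\), then setting \(Z=-x_0\) would give \(p\mid Q\), and hence
\(p\mid P\), contrary to coprimality. Thus \(|\mathcal H|\leq d\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
The inner sum has modulus at most
\(\min\{M,\,p/(2|\langle ax^{-s}\rangle|)\}\). We split the values of
\(|\langle ax^{-s}\rangle|\) into \(O(\log p)\) dyadic ranges and apply
Proposition~\ref{prop:box}. This bounds the whole sum by
\[
\max_{1\leq V\leq M}
\left(V+Hp^{s/\kappa}V^{1-(d+1)/\kappa}\right)p^{o(1)}.
\]
Since \(\kappa\geq d+1\), the maximum is attained at \(V=M\).
\end{proof}

\section{Congruences with many terms}\label{sec:congruences}

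Put
\[
f_i(a)=\frac{|S_{\cM_i,\cX_i}(a)|}{HM}\leq1,\qquad
R(c)=\sum_{a\in\F_p^\ast}f_1(a)\cdots f_{r-1}(a)f_r(ac).
\]
Detecting the congruence with additive characters and separating the
term \(a=0\), we obtain for every \(\lambda\in\F_p\)
\begin{equation}\label{eq:error}
\left|T_r(\lambda;c)-\frac{(HM)^r}p\right|\leq\frac{(HM)^r}p\,R(c).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
Choose \(d\geq2s\) with \((d+1)\varepsilon\geq s+1\). Choose
\(\delta>0\) so that \(2\delta\) is admissible in
Corollary~\ref{cor:triple} and \(2\delta<\min\{\varepsilon,1/\kappa_d\}\).
Take \(k\) from Theorem~\ref{thm:moment} with \(\gamma=\delta\), and put
\(r_0=2k+1\). For \(r\geq r_0\), H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_{a\in\F_p}f_1(a)\cdots f_{r-1}(a)
\leq\prod_{i=1}^{2k}\left(\sum_{a\in\F_p}f_i(a)^{2k}\right)^{1/(2k)}
\leq p^\delta.
\end{equation}

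Thus \(1+R(1)\leq p^\delta\), and \eqref{eq:error} gives the upper bound
in (i). The lower bound for the number of represented residues follows
because \(\sum_\lambda T_r(\lambda)=(HM)^r\).

For (ii), let \(\mathcal E=\{c\in\F_p^\ast:R(c)>p^{-\delta}\}\), and
suppose that \(|\mathcal E|>p^\varepsilon\). For each \(a\neq0\),
Corollary~\ref{cor:triple} with \(\cN=a\cdot\mathcal E\) gives
\[
\sum_{c\in\mathcal E}f_r(ac)\leq p^{-2\delta}|\mathcal E|.
\]
Together with \eqref{eq:holder}, this yields
\(\sum_{c\in\mathcal E}R(c)\leq p^{-\delta}|\mathcal E|\), contrary to
the definition of \(\mathcal E\). So \(|\mathcal E|\leq p^\varepsilon\),
and (ii) follows from \eqref{eq:error}.

Finally, if \(\cM_r\) is an interval, Theorem~\ref{thm:pointwise} gives
\[
\max_{a\neq0}f_r(a)\leq
\left(p^{-\varepsilon}+p^{-1/\kappa_d}\right)p^{o(1)}\leq p^{-2\delta}.
\]
By \eqref{eq:holder} we then have \(R(c)\leq p^{-\delta}\) for every
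\(c\neq0\), which proves (iii).
\end{proof}

\section{Optimization in the balanced case}\label{sec:optimization}

We now prove Theorem~\ref{thm:balanced}. We have
\(\vartheta_{r,d}<1/2\) for \(d\geq2s\), and \(\vartheta_{r,d}\to1/2\) as
\(d\to\infty\). So the minimum defining \(\vartheta_r\) is attained. Fix
a minimizing \(d\) and write \(\kappa=\kappa_d\).

Since \(\kappa\geq d+1\), the term \(1/H\) in
Theorem~\ref{thm:pointwise} is dominated by the other term when
\(H=M=N\). We apply that theorem to \(r-2\) of the factors in \(R(1)\).
For the remaining two we use the Cauchy--Schwarz inequality and
Lemma~\ref{lem:second}. This gives
\[
R(1)\leq\frac p{N_0^2}
\left(\frac{p^s}{N^{d+1}}\right)^{(r-2)/\kappa}p^{o(1)},
\qquad N_0=\min\{N,p^{1/2}\}.
\]
If \(N\leq p^{1/2}\), the right-hand side equals
\[
\left(\frac{p^{\vartheta_r}}N\right)^{2+(r-2)(d+1)/\kappa}p^{o(1)}
\leq p^{-2\varepsilon+o(1)}.
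\]
If \(N>p^{1/2}\), it is at most \(p^{-(r-2)/(2\kappa)+o(1)}\), because
\(d\geq2s\). In both cases \eqref{eq:error} gives the asymptotic
formula.

It remains to prove that \(\vartheta_r\leq2\sqrt{s/(r-2)}\). This is
trivial if \(r-2<4s\). Otherwise take
\(d=\lfloor\sqrt{s(r-2)}\rfloor\geq2s\). As \(\kappa_d\leq d(d+1)\),
\[
\vartheta_r\leq\vartheta_{r,d}
\leq\frac{\kappa_d+(r-2)s}{(r-2)(d+1)}
\leq\frac d{r-2}+\frac s{d+1}
\leq2\sqrt{\frac s{r-2}}.
\]
Theorem~\ref{thm:balanced} follows.

\begin{thebibliography}{99}

\bibitem{ACZ}
A. Ayyad, T. Cochrane and Z. Zheng,
\emph{The congruence \(x_1x_2\equiv x_3x_4\pmod p\), the equation
\(x_1x_2=x_3x_4\), and mean values of character sums},
J. Number Theory \textbf{59} (1996), 398--413.

\bibitem{BP}
E. Bombieri and J. Pila,
\emph{The number of integral points on arcs and ovals},
Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{BourgainMore}
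J. Bourgain,
\emph{More on the sum-product phenomenon in prime fields and its
applications}, Int. J. Number Theory \textbf{1} (2005), 1--32.

\bibitem{BourgainMulti}
J. Bourgain,
\emph{Multilinear exponential sums in prime fields under optimal entropy
condition on the sources},
Geom. Funct. Anal. \textbf{18} (2009), 1477--1502.

\bibitem{BGam}
J. Bourgain and A. Gamburd,
\emph{Uniform expansion bounds for Cayley graphs of
\(\mathrm{SL}_2(\F_p)\)}, Ann. of Math. \textbf{167} (2008), 625--642.

\bibitem{BG}
J. Bourgain and M. Z. Garaev,
\emph{Sumsets of reciprocals in prime fields and multilinear Kloosterman
sums}, Izv. Math. \textbf{78} (2014), 656--707; arXiv:1211.4184.

\bibitem{CG}
J. Cilleruelo and M. Z. Garaev,
\emph{Concentration of points on two and three dimensional modular
hyperbolas and applications},
Geom. Funct. Anal. \textbf{21} (2011), 892--904.

\bibitem{Croot}
E. Croot,
\emph{Sums of the form \(1/x_1^k+\cdots+1/x_n^k\) modulo a prime},
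arXiv:math/0403360.

\bibitem{DG}
C. A. D\'iaz and M. Z. Garaev,
\emph{Sums of fractions modulo \(p\)}, arXiv:1510.07980.

\bibitem{GPS}
M. Z. Garaev, J. C. Pardo and I. E. Shparlinski,
\emph{Binary and ternary congruences involving intervals and sets modulo
a prime}, arXiv:2410.03991.

\bibitem{GS}
M. Z. Garaev and I. E. Shparlinski,
\emph{On some congruences and exponential sums},
Finite Fields Appl. \textbf{98} (2024).

\bibitem{HB}
D. R. Heath-Brown,
\emph{The density of rational points on curves and surfaces},
Ann. of Math. \textbf{155} (2002), 553--598.

\bibitem{Kar}
A. A. Karatsuba,
\emph{Analogues of Kloosterman sums},
Izv. Math. \textbf{59} (1995), 971--981.

\bibitem{ShpEG}
I. E. Shparlinski,
\emph{On a question of Erd\H os and Graham},
Arch. Math. \textbf{78} (2002), 445--448.

\bibitem{ShpRatios}
I. E. Shparlinski,
\emph{Linear congruences with ratios},
Proc. Amer. Math. Soc. \textbf{144} (2016), 2837--2846.

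\bibitem{Smo}
R. Smolensky,
\emph{Algebraic methods in the theory of lower bounds for Boolean
circuit complexity}, Proc. 19th ACM STOC (1987), 77--82.

\bibitem{Tao}
T. Tao,
\emph{Expansion in Finite Simple Groups of Lie Type},
Grad. Stud. Math. \textbf{164}, Amer. Math. Soc., 2015.

\bibitem{XSHWP}
J. Xu, S. Sarkar, L. Hu, H. Wang and Y. Pan,
\emph{New results on modular inversion hidden number problem and
inversive congruential generator},
Advances in Cryptology, CRYPTO 2019, Springer, 2019.

\bibitem{Zhi}
Y. Zhi,
\emph{Five-term and higher congruences involving arbitrary sets and
short intervals modulo a prime}, arXiv:2608.15458.

\end{thebibliography}

\end{document}
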